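\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{refTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb{CP}}}
\def\ft{{\mathfrak t}}
\def\fh{{\mathfrak h}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\calT{{\mathcal T}}
\def\inv{^{-1}}
\def\Phibar{{\overline{\Phi}}}
\def\gbar{{\overline{g}}}
\def\DH{Duistermaat-Heckman\ }

\begin{document}

\title[K\"ahler complexity one spaces]
{K\"ahler structures for Hamiltonian torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

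\begin{abstract}
We determine which compact symplectic manifolds with a Hamiltonian torus
action of complexity one admit an invariant compatible K\"ahler structure:
exactly those whose painting is trivial. The dimension is arbitrary, and
reduced spaces are allowed to be single points. This answers a question
of Karshon and Tolman.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a torus $T$, with Lie algebra $\ft$ and integral lattice $\ell$, act
faithfully on a compact connected symplectic manifold $(M,\omega)$ with
moment map $\Phi \colon M \to \ft^*$. Our signs are such that the action
of $\R/\Z$ on $\C$ by $e^{2\pi i t}$ has moment map $\pi|z|^2$.
If $\dim M = 2\dim T + 2$, we call $M$ a \textbf{compact complexity one
space}. An \textbf{isomorphism} is a symplectomorphism that intertwines the
actions and the moment maps. We say that $M$ is \textbf{K\"ahler} if it
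has an invariant complex structure that is compatible with $\omega$.
Complex structures in this paper are always integrable.

Which complexity one spaces are K\"ahler? Karshon and Tolman asked this
at the start of their classification program \cite[\S 1]{KT1}.
In this paper we give a necessary and sufficient condition, valid for every
compact complexity one space.

Symplectic toric manifolds are always K\"ahler \cite{De}, and so are compact
complexity one spaces of dimension four \cite{Ka}. Tolman \cite{To} found a
six dimensional one that is not, using Atiyah's convexity theorem for the
closures of complexified orbits. Her example is studied further in
\cite{GKZ,LP}, and \cite[\S 1]{KT3} announces work of hers that gives many
more. In the positive direction, Charton, Sabatini and Sepe \cite{CSS} show
that a monotone complexity one space is K\"ahler if none of its reduced
spaces is a point; they do so by extending the action to a toric action.
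For nonabelian actions of complexity zero, counterexamples are in \cite{W1},
and criteria are in \cite{W2,CPV}. On the algebraic side, polarized varieties
of complexity one are described by divisorial polytopes \cite{IS}, building
on \cite{AH}.

Our condition is phrased in terms of the invariants of \cite{KT2,KT3},
which we now review.

Let $\Delta = \Phi(M)$, and let $\Phibar \colon M/T \to \Delta$ be induced
by $\Phi$. A point $\alpha \in \Delta$ is \textbf{tall} if
$\Phibar\inv(\alpha)$ is a closed surface. Otherwise $\Phibar\inv(\alpha)$
is a point, and $\alpha$ is \textbf{short}. The short points form a union
of closed faces \cite[Corollary~2.4]{KT3}. So the set $\Delta^\circ$ of tall
points is the intersection of $\Delta$ with a convex open set $\calT$, and
the \textbf{tall part} $M^\circ = \Phi\inv(\Delta^\circ)$ is a tall
complexity one space over $\calT$ in the sense of \cite{KT3}.

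An orbit is \textbf{exceptional} if all the other nearby orbits with the same
moment value have smaller stabilizers. The \textbf{skeleton} of $M$ is the
set $S \subset M^\circ/T$ of exceptional orbits in $M^\circ$, together with
the map $\Phibar$ and the isotropy representation of each orbit.
Isomorphisms of skeleta are homeomorphisms that preserve these data.
A \textbf{painting} is a continuous map $f$ from $S$ to a closed connected
oriented surface $\Sigma$ such that $(\Phibar,f)$ is injective. Two paintings
are \textbf{equivalent} if they become homotopic through paintings after we
apply an isomorphism of the skeleta and an orientation preserving
homeomorphism of the surfaces. The \textbf{\DH function} $\rho$ is the
density of the push-forward of Liouville measure by $\Phi$, with respect to
the Lebesgue measure normalized by the lattice. We take $\rho$ to be
continuous on $\Delta$; then $\Delta^\circ = \{\rho > 0\}$.

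\begin{refTheorem}[\cite{KT2}; see {\cite[Proposition~1.2, Theorem~1.8]{KT3}}]
\label{KT}
\
\begin{enumerate}
\item There is a map $f$ from $M^\circ/T$ to a closed oriented surface
$\Sigma$, preserving the orientation of each reduced space, such that
$(\Phibar,f) \colon M^\circ/T \to \Delta^\circ \times \Sigma$ is a
homeomorphism. Up to equivalence, the painting $f|_S$ does not depend on $f$.
\item If two spaces have the same \DH function, and their paintings from
part (1) are equivalent, then their tall parts are isomorphic.
\end{enumerate}
\end{refTheorem}

We call $f|_S$ \textbf{the painting of $M$}, and the genus of $\Sigma$ the
\textbf{genus of $M$}. A painting is \textbf{trivial} if it is equivalent
to a locally constant painting.

\subsection*{The criterion}

\begin{Theorem} \label{criterion}
For a compact complexity one space $(M,\omega,\Phi)$, the following are
equivalent.
\begin{enumerate}
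\item $M$ is K\"ahler.
\item $M$ has an invariant complex structure that is tamed by $\omega$.
\item The painting of $M$ is trivial.
\end{enumerate}
\end{Theorem}

\subsection*{The K\"ahler spaces}

A locally constant painting can only exist if $\Phibar$ is injective on
each component of the skeleton. Our second theorem says that this is the only
constraint on the remaining invariants of a K\"ahler space, and that these
invariants classify such spaces.

\begin{Theorem} \label{twin}
Let $M$ be a compact complexity one space. There is a K\"ahler complexity one
space with the same genus and \DH function as $M$, and with an isomorphic
skeleton, if and only if $\Phibar$ is injective on each connected component
of the skeleton of $M$. This K\"ahler space is unique up to isomorphism.
\end{Theorem}

Thus $M$ can fail to be K\"ahler in exactly two ways. Either a component of
its skeleton overlaps itself in $\ft^*$, or $M$ is obtained from a K\"ahler
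space by changing the painting.

\begin{Example}
Suppose that $\Phibar$ is injective on all of $S$. Then every continuous map
$S \to \Sigma$ is a painting, so $M$ is K\"ahler exactly if its painting is
null-homotopic on each component of $S$. If, in addition, $\dim M = 6$ and
the genus is zero, then $M$ is K\"ahler. Indeed, $S$ is then a planar
polyhedron, and every map from it to a sphere is null-homotopic.
\end{Example}

\begin{Example}
In \cite[Example~1.11]{KT3} there are, for each positive genus, infinitely
many six dimensional spaces that share their \DH function and a skeleton
homotopy equivalent to $S^1$. In \cite[Example~1.12]{KT3} there are
$(2n+4)$-dimensional spaces of genus zero, for $n>1$, that share these
invariants and are indexed by the homotopy classes of maps $S^n \to S^2$.
In all of these families $\Phibar$ is injective on the skeleton. By
Theorem~\ref{twin}, each family has exactly one K\"ahler member.
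\end{Example}

\begin{Remark}
Theorem~\ref{criterion} is about invariant complex structures that are
adapted to the given form $\omega$. It says nothing about other K\"ahler
structures on the underlying manifold; compare \cite{GKZ,LP}.
\end{Remark}

The method comes from \cite{KT3}. There, the \DH function is written locally
as a sum of contributions from truncated toric models, one for each
exceptional orbit, and local data are glued using the convexity of the moment
image. We apply this to one component of the skeleton at a time. This splits
$\rho$ into a sum of concave functions, from which we build a K\"ahler space
by symplectic reduction. These functions are a real version of the divisorial
polytopes of \cite{IS}, and the equations that we use are those of the Cox
rings in \cite{HS}. Tall spaces whose skeleton splits into pieces on which
$\Phibar$ is injective, and their relation to toric manifolds, have recently
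been studied by Liu \cite{Liu}.

Theorem~\ref{KT} identifies the tall part of $M$ with that of the K\"ahler
space. To finish we must cross the short faces. We show in
Proposition~\ref{extend} that this can always be done, as was expected in
\cite[\S 1]{KT2}. The patching argument in its proof follows Gromov's
treatment of flexible sheaves \cite[\S 2.2]{Gr}.

Section~\ref{sec:models} describes the local models by polyhedra. Part~I
consists of Section~\ref{sec:necessity}, where we show that a tamed complex
structure trivializes the painting. Part~II is devoted to the converse. In
Section~\ref{sec:profiles} we split the \DH function, and in
Section~\ref{sec:kahler} we construct the K\"ahler space.
Sections~\ref{sec:short} and~\ref{sec:extend} deal with the short faces.
The two theorems are proved in Section~\ref{sec:proofs}.

\section{Local models and their polyhedra}
\label{sec:models}

In this section we record how the local invariants of a complexity one space
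can be read from polyhedra. Throughout, $M|_U$ denotes the moment preimage
of $U \subset \ft^*$. A function on $\ft^*$ is \textbf{integral affine} if it
is affine with slope in $\ell$.

\subsection*{Models}

By the local normal form theorem, a neighbourhood of an orbit over $\alpha$
is isomorphic to a neighbourhood of the \textbf{central orbit}
$\{[t,0,0]\}$ in a \textbf{model}
$$ Y = T \times_H \C^{h+1} \times \fh^0, \qquad
   \Phi_Y([t,z,\nu]) = \alpha + \Phi_H(z) + \nu . $$
Here the stabilizer $H$ has dimension $h$ and acts as a subgroup of
$(S^1)^{h+1}$ with weights $\eta_j$, and $\Phi_H(z) = \sum \pi|z_j|^2\eta_j$.
There is a vector $\xi \in \Z^{h+1}$, unique up to sign, such that
$H = \{u \in (S^1)^{h+1} \mid u^\xi = 1\}$. Every linear relation among the
$\eta_j$ is a multiple of $\sum \xi_j\eta_j = 0$. For $0<\tau\le 1$, define
$$ \delta_\tau([t,z,\nu]) = [t,\tau z,\tau^2\nu]. $$
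This map covers the dilation by $\tau^2$ about $\alpha$, and it preserves
the set of exceptional orbits.

The torus $G = T \times_H (S^1)^{h+1}$ makes $Y$ into a toric manifold, and
$[t,u] \mapsto u^\xi$ identifies $G/T$ with $S^1$. We call the resulting
transformations of $Y/T$ \textbf{rotations}. Choose a splitting
$G = T \times S^1$, and let $-r$ be a moment map for the second factor.
The circle that rotates $z_j$ is generated by a vector
$(v_j,\xi_j) \in \ell \times \Z$, and these $h+1$ vectors are part of a
lattice basis. We have
$$ \pi|z_j|^2 = L_j(\Phi_Y,r), \qquad \text{where} \quad
   L_j(p,r) = \langle p,v_j\rangle - \xi_j r + b_j $$
for some $b_j \in \R$. The image of $(\Phi_Y,r)$ is the \textbf{polyhedron}
$$ \Pi = \{ (p,r) \in \ft^* \times \R \mid L_j(p,r) \ge 0
   \text{ for all } j \} $$
of the model. Changing our choices adds an integral affine function to $r$.
Conversely, $\Pi$ determines $Y$, because the $(v_j,-\xi_j)$ are its primitive
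inward normals.

Consider an orbit of $Y$, and let $A$ be the set of $j$ for which $z_j$
vanishes on it. If $\xi_j = 0$ for all $j \in A$, the orbit is not
exceptional. Otherwise, its stabilizer is
\begin{equation} \label{stabilizer}
 \Big\{ u \in (S^1)^A \ \Big|\ \prod_{j \in A} u_j^{\xi_j} = 1 \Big\},
 \quad \text{embedded in $T$ by } u \mapsto \prod_{j \in A} u_j^{v_j},
\end{equation}
and its slice representation is $\C^A$. So the polyhedron of its model is
defined by the inequalities $L_j \geq 0$ with $j \in A$.

\subsection*{Tall models}

The model is \textbf{tall} if the nonzero entries of $\xi$ have the same
sign, which we then take to be positive. These are the models of orbits in
$M^\circ$. Writing $C = \Phi_Y(Y)$, we have
$$ \Pi = \{(p,r) \mid p \in C,\ r \le \Psi(p)\}, \qquad
   \Psi(p) = \min_{\xi_j > 0} \frac{\langle p,v_j\rangle + b_j}{\xi_j}. $$
We call $\Psi$ a \textbf{profile} of the central orbit. It is well defined up
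to an integral affine function. The central orbit is exceptional exactly if
$\sum \xi_j \geq 2$; otherwise $\Psi$ is integral affine. All exceptional
orbits of $Y$ lie over the graph of $\Psi$, so there is at most one over each
$p \in C$. Near $p$, the function $\Psi$ is a profile of that orbit if it
exists, and is integral affine if it does not.

Up to constants, profiles are the \DH functions of the truncated models in
\cite[\S 8]{KT3}. So we can state the results of that paper as follows.

\begin{refTheorem}[{\cite[Lemma~7.4, Proposition~9.2]{KT3}}] \label{compatible}
Let $\alpha \in \Delta^\circ$. Near $\alpha$, the polytope $\Delta$ agrees
with the moment image of the model of any orbit over $\alpha$, and this image
is a Delzant cone. Moreover, $\rho$ is the sum of an integral affine function
and of profiles of the finitely many exceptional orbits over $\alpha$.
\end{refTheorem}

\subsection*{Short models}

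The model is \textbf{short} if both $I_+ = \{j \mid \xi_j>0\}$ and
$I_- = \{j \mid \xi_j<0\}$ are nonempty. Then the $\eta_j$ lie in an open
half-space, and $\Phi_Y$ is proper. If $\alpha \in \Delta$ is short, then the
orbit over $\alpha$ has a short model $Y$, and $M|_U \cong Y|_U$ for all small
neighbourhoods $U$ of $\alpha$.

Let $C^\circ$ be the set of tall points of $C = \Phi_Y(Y)$, and let
$Y^\circ$ be its preimage. On $Y^\circ$ the monomial $P = z^\xi$ is a well
defined map to $\CP^1$. The \textbf{branches} $E_+$ and $E_-$ are the sets of
exceptional orbits in $Y^\circ$ on which $P = 0$ and $P = \infty$,
respectively.

\begin{Lemma} \label{short}
Let $Y$ be a short model and $U$ a convex open neighbourhood of $\alpha$.
\begin{enumerate}
\item The map $(\Phibar,P) \colon Y^\circ/T \to C^\circ \times \CP^1$ is a
homeomorphism, and it is a diffeomorphism away from $E_+ \cup E_-$.
Every exceptional orbit of $Y^\circ$ is on a branch. Both branches are empty
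exactly if $\xi = e_i - e_j$ for some $i,j$.
\item We have $\Pi = \{ p \in C,\ -\Psi_-(p) \le r \le \Psi_+(p)\}$, and the
\DH function is $\Psi_+ + \Psi_-$. Near $p \in C^\circ$, the function
$\Psi_\pm$ is a profile of the orbit of $E_\pm$ over $p$ if there is one, and
is integral affine otherwise.
\item There is a point $\beta \in U \cap C^\circ$ with the following property.
Let $O_+$ and $O_-$ be the orbits over $\beta$ with $P=0$ and $P=\infty$.
Then $\{P \neq \infty\}$ is $G$-equivariantly isomorphic to an open subset of
the model of $O_+$ that is mapped into itself by the scalings $\delta_\tau$
of that model. The same holds for $\{P \neq 0\}$ and $O_-$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over $p \in C^\circ$, the fiber of $\Pi$ is a segment along which the vector
$(\pi|z_j|^2)_j$ moves in the direction $\xi$. Along it, $\log|P|^2$ runs from
$-\infty$ to $\infty$ with derivative $\sum \xi_j^2/(\pi|z_j|^2) > 0$, and
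rotations act on $P$ by multiplication. At a non-exceptional orbit with $P=0$,
exactly one $z_j$ with $j \in I_+$ vanishes, and $\xi_j = 1$; so $P$ is $z_j$
times a nonvanishing function. The case $P=\infty$ is symmetric. Thus $P$ is
a smooth coordinate on the reduced space at every non-exceptional orbit. The
rest of (1) and (2) follows from \eqref{stabilizer}.

For (3), take
$\beta = \alpha + \epsilon\sum_{I_+} \xi_j\eta_j
       = \alpha + \epsilon\sum_{I_-} |\xi_j|\eta_j$
with $\epsilon>0$ small. On $O_+$, exactly the $z_j$ with $j \notin I_-$
vanish. So the polyhedron of its model is obtained from $\Pi$ by dropping the
inequalities indexed by $I_-$. The set $\{P \neq \infty\}$ is the part of $Y$
where these inequalities are strict. Polar coordinates for the $z_j$ with
$j \in I_-$ identify it with the part of the model of $O_+$ that lies over the
same subset of $\ft^* \times \R$. This subset is convex, and $\delta_\tau$
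covers a dilation about one of its points.
\end{proof}

In particular, a space with a short point has genus zero. Also, a nonempty
branch contains $O_\pm$, and its part over $U$ has a moment image that is
star-shaped about $\beta$. So the nonempty branches are the components of the
skeleton over $U$.

\section*{Part I: Necessity}

\section{The painting of a complex manifold}
\label{sec:necessity}

The purpose of this section is to prove the following.

\begin{Proposition} \label{necessity}
If $M$ has an invariant complex structure $J$ that is tamed by $\omega$, then
its painting is trivial.
\end{Proposition}

As in \cite{To}, the obstruction comes from the complexified orbits. We show
that they give a flat connection on $M^\circ/T \to \Delta^\circ$.

\begin{Lemma} \label{chart}
Every orbit in $M^\circ$ has an invariant open neighbourhood $N$ and an
invariant holomorphic function $w \colon N \to \C$ with these properties.
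\begin{enumerate}
\item The function $w$ vanishes on the exceptional orbits in $N$.
\item Every invariant holomorphic function on an open subset of $N$ is
locally constant on the level sets of $w$.
\item The map $(\Phibar,w) \colon N/T \to \Delta^\circ \times \C$ is an open
embedding.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $x \in M^\circ$ have stabilizer $H$. Its orbit is isotropic, hence totally
real. Linearize the action of $H$ holomorphically near $x$, and choose an
invariant complex complement $V$ to the complexified tangent space of the
orbit. For $\zeta \in \ft$, the vector fields $\zeta_M$ and $J\zeta_M$ commute
and have holomorphic flows. These flows identify a neighbourhood of the orbit
with a neighbourhood of the central orbit in $T_\C \times_{H_\C} V$.

The invariant tamed complex structures on $T_xM$ form a connected set. So they
all give the same complex representation, and $V$ is the representation
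$\C^{h+1}$ in the model of $x$. Choose a complement $\mathfrak m$ to $\fh$ in
$\ft$. For small $\epsilon$, set
$$ N = \{ [t\exp(i\zeta),z] \mid t \in T,\ \zeta \in \mathfrak m,\
   |\zeta|<\epsilon,\ |z_j|<\epsilon \}, \qquad w = z^\xi . $$

At a point where $w \neq 0$, let $A$ index the vanishing coordinates. The
stabilizer is $(S^1)^A$, and it acts on the tangent space as $\C^A$ plus a
trivial representation. So the orbit is not exceptional, which proves (1).

Each level set of $w$ is locally a finite union of smooth hypersurfaces, and
each of these has a dense open subset in a $T_\C$-orbit. This proves (2).

For (3), we first show that two points $y,y' \in N$ with the same values of
$\Phi$ and $w$, and with the same vanishing coordinates, lie in one $T$-orbit.
They lie in one $T_\C$-orbit of $T_\C \times_{H_\C} V$, so we may assume that
$y' = \exp(i\zeta)y$ with $\zeta \in \ft$. Along the path $\exp(is\zeta)y$,
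the $\mathfrak m$-coordinate is affine in $s$, and the $|z_j|$ are convex. So
the path stays in $N$ for $0 \le s \le 1$. The derivative of
$\langle\Phi,\zeta\rangle$ along it is $\pm\omega(\zeta_M,J\zeta_M)$, which
never vanishes unless $\zeta_M(y)=0$. Hence $y'=y$.

Now fix $p$, and consider $w$ on the surface $(N \cap \Phi\inv(p))/T$. All
non-exceptional orbits over $p$ have the same stabilizer \cite[\S 4]{KT1}.
So the points with $w \neq 0$ have the same vanishing coordinates, and $w$ is
injective on them. Moreover, $w$ has finitely many zeros, at most one for each
set of vanishing coordinates. By invariance of domain, $w$ maps any
neighbourhood of a zero onto a neighbourhood of $0$. So there is at most one
zero, and $(\Phibar,w)$ is injective.

Finally, write $M^\circ/T \cong \Delta^\circ \times \Sigma$. The restriction
of $w$ to a small circle about a point of $\{p\} \times \Sigma$ has winding
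number $\pm 1$ about the value at that point. This persists for nearby $p$ and
nearby values. Hence $(\Phibar,w)$ is open.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{necessity}]
Call a local section of $\Phibar \colon M^\circ/T \to \Delta^\circ$
\emph{flat} if the functions $w$ of Lemma~\ref{chart} are locally constant
along it. By (2) and (3), a unique germ of a flat section passes through each
point, and it depends continuously on the point. The fibers of $\Phibar$ are
compact. So the flat sections trivialize $\Phibar$ over a neighbourhood of
each point of $\Delta^\circ$, with locally constant transition maps. Since
$\Delta^\circ$ is convex, they trivialize it globally.

We obtain a map $f \colon M^\circ/T \to \Sigma$ that is constant along flat
sections and such that $(\Phibar,f)$ is a homeomorphism. For one of the two
orientations of $\Sigma$, this map is as in Theorem~\ref{KT}(1). By
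Lemma~\ref{chart}(1), the skeleton is locally contained in a flat section. So
$f|_S$ is locally constant.
\end{proof}

\section*{Part II: Sufficiency}

\section{Splitting the Duistermaat-Heckman function}
\label{sec:profiles}

In this section and the next, $M$ is a compact complexity one space, $\Sigma$
is a surface of the same genus, and $f \colon S \to \Sigma$ is a locally
constant painting. We do not assume that $f$ is the painting of $M$.

Over a small convex neighbourhood of a point of $\Delta$, the skeleton has
finitely many components. They are the exceptional sets of finitely many tall
models, or the branches of a short model. Since $\Delta$ is compact, $S$ has
finitely many components. Choose distinct points $c_1,\dots,c_k \in \Sigma$,
with $k \geq 2$, that include all the values of $f$. Let $S_i = f\inv(c_i)$.
Then $\Phibar$ is injective on $S_i$, and its image is closed in
$\Delta^\circ$.

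\begin{Proposition} \label{split}
There are concave piecewise affine functions $\Psi_1,\dots,\Psi_k$ on $\Delta$,
with rational slopes, such that $\rho = \sum \Psi_i$ and the following hold.
\begin{enumerate}
\item Let $\alpha \in \Delta^\circ$. Near $\alpha$, the function $\Psi_i$ is a
profile of the orbit of $S_i$ over $\alpha$ if there is one, and is integral
affine otherwise.
\item Let $\alpha$ be short. After reordering the indices,
$\Psi_3,\dots,\Psi_k$ are integral affine near $\alpha$, and
\begin{equation} \label{short polyhedron}
 \big\{ (p,r) \mid p \in \Delta,\
   -\Psi_2(p) - \dots - \Psi_k(p) \le r \le \Psi_1(p) \big\}
\end{equation}
agrees near $\alpha$ with a polyhedron of the model of the orbit over
$\alpha$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $i$. Every point of $\Delta^\circ$ has a neighbourhood that carries a
function satisfying (1) at all of its points: take a profile, or take zero. On
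overlaps, two such functions differ locally by integral affine functions. The
differences form a \v{C}ech cocycle with values in $\ell \oplus \R$. Since
$\Delta^\circ$ is convex, this cocycle is a coboundary. So there is a function
$\Psi_i$ on $\Delta^\circ$ that satisfies (1). By Theorem~\ref{compatible},
$\rho - \sum\Psi_i$ is integral affine. We add this difference to $\Psi_1$.

Let $\alpha$ be short, with model $Y$, and let $U$ be a small convex
neighbourhood of $\alpha$. Each branch is connected over $U$, so it lies in
one $S_i$. If both branches are nonempty, they both have a point over $\beta$,
so they lie in different $S_i$. We may therefore assume that, over $U$, we
have $S_1 = E_+$, $S_2 = E_-$, and $S_i = \emptyset$ for $i \geq 3$. By
Lemma~\ref{short}(2), the functions $\Psi_1 - \Psi_+$, $\Psi_2 - \Psi_-$ and
$\Psi_3,\dots,\Psi_k$ are integral affine on $U \cap \Delta^\circ$. So the
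$\Psi_i$ extend continuously over $U \cap \Delta$. Since
$\sum \Psi_i = \Psi_+ + \Psi_-$, the set \eqref{short polyhedron} is obtained
from $\Pi$ by adding $\Psi_1 - \Psi_+$ to $r$. This proves (2).

Near each point of $\Delta$, the function $\Psi_i$ is a minimum of finitely
many affine functions with rational slopes. As $\Delta$ is compact and convex,
the same is true globally.
\end{proof}

\section{Construction of a K\"ahler space}
\label{sec:kahler}

\begin{Proposition} \label{kahler}
There is a compact K\"ahler complexity one space $M'$ with \DH function $\rho$
whose painting is equivalent to $f$.
\end{Proposition}

We will obtain $M'$ as a K\"ahler quotient of a complete intersection.

\subsection*{A torus bundle over $\Sigma$}

Give $\Sigma$ a complex structure, and give $\mathcal L = \mathcal O(c_k)$ a
Hermitian metric of positive curvature. The complement of the zero section in
$\mathcal L^*$ has the K\"ahler form $d(\pi|x|^2\theta)$, where $\theta$ is the
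connection form. In genus zero we use the Fubini-Study metric, so that this
space is $\C^2 \smallsetminus \{0\}$, and we \emph{add the origin}.

For $i<k$, the bundle $\mathcal F_i = \mathcal O(c_i) \otimes \mathcal L^*$ has
degree zero, so it has a flat unitary connection $\theta_i$. For nonzero
$t_i \in \mathcal F_i^*$, write $|t_i| = e^{2\pi r_i}$. Let $B$ be the space of
tuples $(x,t_1,\dots,t_{k-1})$ that lie over a common point $y \in \Sigma$. In
genus zero, this means $B = \C^2 \times (\C^\times)^{k-1}$. Then $B$ is
K\"ahler, with form $d\lambda$, where
$$ \lambda = \pi|x|^2\,\theta + \sum_{i<k} r_i\,\theta_i . $$
The torus $(S^1)^k$ acts on $B$ by $x \mapsto u_kx$ and
$t_i \mapsto u_iu_k\inv t_i$. Its moment map is $r = (r_1,\dots,r_k)$, where
$r_k$ is defined by
$$ r_1 + \dots + r_k = \pi|x|^2 . $$
The action is free where $x \ne 0$. Where $x=0$, the stabilizer is the
diagonal circle.

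Evaluating the canonical section of $\mathcal O(c_i)$ on $x \otimes t_i$, or
on $x$ if $i=k$, gives a holomorphic function $\sigma_i$ on $B$ of weight
$u_i$. It vanishes exactly where $y = c_i$ or $x=0$. The map
$\sigma = (\sigma_1,\dots,\sigma_k) \colon B \to \C^k$ is a submersion where
$x \neq 0$, because at most one $\sigma_i$ vanishes there and it has a simple
zero along $\Sigma$.

\subsection*{The quotient}

Write $\Psi_i = \min_j \Psi_{ij}$, where the $\Psi_{ij}$ are the distinct affine
functions that agree with $\Psi_i$ on some open subset of $\Delta$. Let
$\mu_{ij}$ be the least positive integer such that $\mu_{ij}\Psi_{ij}$ is
integral affine. On $\ft^* \times \R^k$, define
$$ L_{ij}(p,r) = \mu_{ij}\,(\Psi_{ij}(p) - r_i). $$
For each facet $F$ of $\Delta$ that meets $\Delta^\circ$, let $L_F(p) \geq 0$
be its defining inequality, with primitive slope. Index all these functions by
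$a = 1,\dots,n$, and write
$L_a = \langle p,v_a\rangle - \langle r,\mu_a\rangle + b_a$, with
$v_a \in \ell$ and $\mu_a \in \Z^k$.

Give $T_\C = T \times \ft^*$ a flat K\"ahler structure for which the moment
map is the projection $p$. Let $u \in (S^1)^n$ act on
$T_\C \times \C^n \times B$ by $\prod u_a^{-v_a}$ on the first factor, by $u$
on the second, and by $u^\mu := \prod u_a^{\mu_a} \in (S^1)^k$ on the third.
This action preserves the complex subvariety $X$ defined by
\begin{equation} \label{equations}
 \sigma_i = \prod_j z_{ij}^{\mu_{ij}}, \qquad i = 1,\dots,k .
\end{equation}
Let $X_0 \subset X$ be the level set of its moment map given by
\begin{equation} \label{level}
 \pi|z_a|^2 = L_a(p,r), \qquad a = 1,\dots,n .
\end{equation}
Set $M' = X_0/(S^1)^n$. The torus $T$ acts on $M'$ through the first factor,
and $p$ descends to a map $\Phi' \colon M' \to \ft^*$.

\begin{Lemma} \label{orbits}
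The space $M'$ is compact, and $\Phi'(M') = \Delta$. There is a single orbit
over each short point. Over $\Delta^\circ$ we have $x \neq 0$, and
$(\Phi',y)$ induces a homeomorphism from $(M'|_{\Delta^\circ})/T$ to
$\Delta^\circ \times \Sigma$.
\end{Lemma}

\begin{proof}
Extend $\Psi_i$ and $\rho$ to concave functions on $\ft^*$ by the formula
$\Psi_i = \min_j\Psi_{ij}$. On $X_0$ we have $L_F(p) \geq 0$,
$r_i \le \Psi_i(p)$, and $\sum r_i \geq 0$. So $\rho(p) \geq 0$. Consider a
ray from an interior point of $\Delta$. If it leaves $\Delta$ at a tall point,
then some $L_F$ becomes negative. If it leaves at a short point, then $\rho$
becomes negative, by concavity. Hence $p \in \Delta$, and $r$ and $z$ are
bounded on $X_0$.

If $x$ tends to $0$ along a sequence in $X_0$, then so does each $\sigma_i$.
By \eqref{equations} and \eqref{level}, $\Psi_i(p) - r_i$ tends to $0$ for each
$i$, and so $\rho(p)$ tends to $0$. In positive genus this cannot happen,
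because there are no short points. So $X_0$ is compact in all cases. We also
see that $x=0$ only occurs over short points, with $r_i = \Psi_i(p)$.

Fix $p \in \Delta$ and $y \in \Sigma$, and let $R = \pi|x|^2 > 0$. The absolute
value of the $i$th equation in \eqref{equations} reads
$$ R\,e^{4\pi r_i}\varphi_i(y) = \prod_j \big(L_{ij}(p,r)/\pi\big)^{\mu_{ij}}, $$
where $\varphi_i \geq 0$ vanishes only at $c_i$, and where the exponential is
omitted for $i=k$. As $r_i$ increases from $-\infty$ to $\Psi_i(p)$, the right
side decreases strictly from $\infty$ to $0$. So there is a unique solution
$r_i(R)$. It is continuous and nonincreasing in $R$, and it tends to
$\Psi_i(p)$ as $R \to 0$. Therefore the remaining equation, $R = \sum r_i(R)$,
has exactly one positive solution if $\rho(p)>0$, and none if $\rho(p)=0$.

Thus $r$ and the $|z_a|$ are determined by $(p,y)$ if $p$ is tall, and by $p$
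if $p$ is short. The group $T \times (S^1)^n$ acts transitively on the possible
phases. Indeed, it can be used to fix the phases in $T_\C \times \C^n$. After
that, for each $i$, either \eqref{equations} prescribes the phase of
$\sigma_i$, or some $z_{ij}$ vanishes and its circle acts on $B$ through the
$i$th factor of $(S^1)^k$. Finally, a proper continuous bijection onto
$\Delta^\circ \times \Sigma$ is a homeomorphism.
\end{proof}

\begin{Lemma} \label{smooth}
The variety $X$ is smooth along $X_0$, and $(S^1)^n$ acts freely on $X_0$. The
exceptional orbits of $M'$ over $\Delta^\circ$ are those with
$(\Phi',y) = (\Phibar(s),f(s))$ for some $s \in S$, and such an orbit has the
same isotropy representation as $s$.
\end{Lemma}

\begin{proof}
Fix a point of $X_0$, and let $A$ be the set of $a$ with $z_a=0$. Its
stabilizer in $T \times (S^1)^n$ consists of the pairs $(\prod u_a^{v_a},u)$
such that $u \in (S^1)^A$ and $u^\mu$ fixes the component in $B$. To prove
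freeness, we must show that this group injects into $T$.

\textbf{Case 1.} Suppose that $x \neq 0$. Then $X$ is smooth at the point,
because $\sigma$ is a submersion. The stabilizer is given by $u^\mu = 1$, and
it acts on the tangent space of $X$ as $\C^A$ plus a trivial representation.

If $y$ is not one of the $c_i$, then $A$ is the set of facets through $p$.
Since $\Delta$ is a Delzant cone near $p$, the group $(S^1)^A$ injects into
$T$, and the orbit is not exceptional.

If $y = c_i$, then $r_i = \Psi_i(p)$. The $L_a$ with $a \in A$ are then exactly
the primitive defining functions of those facets of
$\{(p',r') \mid p' \in \Delta,\ r' \le \Psi_i(p')\}$ that pass through
$(p,\Psi_i(p))$. If $p = \Phibar(s)$ with $s \in S_i$, then by
Proposition~\ref{split}(1) these facets define a polyhedron of the model of
$s$. By \eqref{stabilizer}, the stabilizer injects into $T$, and the isotropy
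representation is that of $s$. If there is no such $s$, then $\Psi_i$ is
integral affine near $p$. We then get the polyhedron of a non-exceptional
model.

\textbf{Case 2.} Suppose that $x=0$. Then $p$ is short and $r_i=\Psi_i(p)$ for
all $i$. Order the indices as in Proposition~\ref{split}(2). For each
$i \geq 3$, exactly one coordinate $z_{a_i}$ among the $z_{ij}$ vanishes, and
its exponent in \eqref{equations} is $1$. The functions $\sigma_1$ and
$\sigma_2$ are independent linear forms in $x \in \C^2$, multiplied by units.
So we can solve the first two equations for $x$, and the others for the
$z_{a_i}$. Hence $X$ is smooth at the point.

Let $A' = A \smallsetminus \{a_3,\dots,a_k\}$. The condition that $u^\mu$ be
diagonal reads
$$ \prod_j u_{1j}^{\mu_{1j}} = \prod_j u_{2j}^{\mu_{2j}} = u_{a_3} = \dots
   = u_{a_k}. $$
So the stabilizer is the subgroup of $(S^1)^{A'}$ defined by the first
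equality. It maps to $T$ by means of the vectors $v_F$, $v_{1j}$, and
$v_{2j} + \mu_{2j}\sum_{i\geq 3} v_{a_i}$. This is the group \eqref{stabilizer}
for the polyhedron \eqref{short polyhedron}. Indeed, the facets of that
polyhedron through $(p,\Psi_1(p))$ have the primitive defining functions
$$ L_F, \qquad \mu_{1j}(\Psi_{1j} - r'), \qquad
   \mu_{2j}(\Psi_{2j} + \Psi_3 + \dots + \Psi_k + r'), $$
indexed by $A'$. Since it is the polyhedron of a model, the stabilizer injects
into $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kahler}]
By Lemmas~\ref{orbits} and~\ref{smooth}, $M'$ is a compact connected K\"ahler
manifold of dimension $2\dim T+2$. The torus $T$ acts on it holomorphically and
faithfully, with moment map $\Phi'$. The map $y$ is holomorphic, so it
preserves the orientation of the reduced spaces. Hence the painting of $M'$ is
equivalent to $f$.

It remains to compute the area of the reduced space at a generic point $p$ in
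the interior of $\Delta$. Each $y \notin \{c_1,\dots,c_k\}$ has a unique
representative in $X_0$ whose $T$-component is $1$ and whose $z_a$ are all
positive. Let $b(y) \in B$ be its last component. The first two factors
contribute nothing to the symplectic form along these representatives, so the
reduced form is $d(b^*\lambda)$.

All the $\sigma_i(b(y))$ are positive. So, near $c_i$, the phases of $b(y)$ are
those of a smooth local section, multiplied by a function with values in the
$i$th circle that has winding number $-1$ about $c_i$. Moreover, $\lambda$
takes the value $r_i$ on the generator of that circle, and $r_i$ tends to
$\Psi_i(p)$ as $y \to c_i$. So the integral of $b^*\lambda$ over a small
positive loop about $c_i$ tends to $-\Psi_i(p)$. By Stokes' theorem, the area
is $\sum\Psi_i(p) = \rho(p)$.
\end{proof}

\section{Automorphisms near a short orbit}
\label{sec:short}

In this section we show that, in a short model, the automorphisms of the tall
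part can be deformed to automorphisms of the whole model. As in \cite{KT1}, we
forget the symplectic form and work on the quotient.

\begin{Definition}
A \textbf{$\Phi$-diffeomorphism} between the quotients of two Hamiltonian
$T$-manifolds is a homeomorphism that preserves $\Phibar$ and that lifts, near
each orbit, to an orientation preserving equivariant diffeomorphism. A family
of these is \textbf{smooth} if, locally in the parameter, the local lifts can
be chosen to depend smoothly on it.
\end{Definition}

\begin{refTheorem}[{\cite[Proposition~3.3, Lemma~4.8]{KT3};
\cite[Proposition~3.3]{KT1}}] \label{lift}
Let $M$ and $M'$ be compact complexity one spaces with the same \DH function.
If there is a $\Phi$-diffeomorphism $M/T \to M'/T$, then $M$ and $M'$ are
isomorphic.
\end{refTheorem}

Near a non-exceptional orbit, the quotient is the product of a Delzant cone
with an open subset of $\C$. There, every smooth family of orientation
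preserving diffeomorphisms that preserve $\Phibar$ is a smooth family of
$\Phi$-diffeomorphisms. This follows from the explicit lift in the proof of
\cite[Lemma~4.10]{KT1}.

For a short model $Y$, let $K$ be the circle of rotations of $Y/T$, with one
exception. If $\xi = e_i - e_j$, let $K \cong SO(3)$ be the group of
transformations of $Y/T$ induced by the action of $U(2)$ on $(z_i,z_j)$. In
both cases $K$ acts on $C^\circ \times \CP^1$ by rotating the sphere.

\begin{Lemma} \label{scaling}
Let $Y$ be a model whose central orbit is exceptional. Let $g_\lambda$ be a
smooth family of $\Phi$-diffeomorphisms, defined near this orbit and fixing it.
Then $\delta_\tau\inv g_\lambda\delta_\tau$ extends smoothly to $\tau = 0$.

If $Y$ is short, the limit lies in $K$. If $Y$ is tall, the limit can be
deformed to a family of rotations through $\Phi$-diffeomorphisms of $Y/T$. In
both cases nothing moves for those $\lambda$ where $g_\lambda$ is a rotation.
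\end{Lemma}

\begin{proof}
Near the central orbit, a lift has the form
$[t,z,\nu] \mapsto [t\,a(z,\nu),\zeta(z,\nu),\nu]$, where $\zeta(0,0)=0$ and
$\Phi_H(\zeta(z,\nu)) = \Phi_H(z)$. Conjugation by $\delta_\tau$ replaces $a$
by $a(\tau z,\tau^2\nu)$ and $\zeta$ by $\tau\inv\zeta(\tau z,\tau^2\nu)$. These
are smooth at $\tau=0$. The limit is induced by a real linear automorphism $D$
of $\C^{h+1}$ that commutes with $H$ and preserves $\Phi_H$ and the
orientation. It is well defined modulo $H$. Let $\Gamma$ be the group of all
such linear maps. The only relations among the characters $\chi_j$ of $H$ on
$\C^{h+1}$ are the multiples of $\xi$.

Suppose that $Y$ is short. Some element of $\fh$ has positive weights on all
the coordinates, and $D$ commutes with it. So $D$ is complex linear. Since it
preserves $\Phi_H$, it is unitary on each isotypic summand. Two characters
coincide only if $\xi = e_i-e_j$. So $D$ induces an element of $K$.

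Suppose that $Y$ is tall, so that $\xi \geq 0$ and $\sum\xi_j \geq 2$. Then
$\chi_i = \chi_j^{\pm1}$ with $i \neq j$ only if $\xi = e_i+e_j$. The character
$\chi_j$ is real only if $\xi = 2e_j$. The weight $\eta_j$ vanishes only if
$\xi$ is a multiple of $e_j$. It follows that $\Gamma$ is the diagonal torus
$(S^1)^{h+1}$, with three exceptions:
\begin{itemize}
\item if $\xi = e_i+e_j$, two circles are replaced by $U(1,1)$, acting on
$(z_i,\bar z_j)$;
\item if $\xi = 2e_j$, one circle is replaced by $GL^+(2,\R)$;
\item if $\xi = me_j$ with $m \geq 3$, one circle is replaced by $\C^\times$.
\end{itemize}
In every case, polar decomposition gives a smooth deformation retraction of
$\Gamma$ onto the diagonal torus that commutes with $H$.
\end{proof}

Now fix a short model $Y$ and a convex open neighbourhood $U$ of $\alpha$. Let
$\cG$ be the group of $\Phi$-diffeomorphisms of $(Y^\circ|_U)/T$ that preserve
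each branch. Let $\cH$ be the group of $\Phi$-diffeomorphisms of $(Y|_U)/T$. By
Lemma~\ref{scaling}, scaling deforms $\cH$ into $K$. So restriction gives
inclusions $K \subset \cH \subset \cG$. In the next two statements, $\Lambda$
is a closed cube of parameters, $A \subset \Lambda$ is compact, and families
are defined near $\Lambda$.

\begin{Lemma} \label{to K}
Let $g_\lambda$ be a smooth family in $\cG$ that lies in $K$ for $\lambda$ near
$A$. Then it is smoothly homotopic in $\cG$ to a family in $K$, by a homotopy
that is stationary for $\lambda$ near $A$.
\end{Lemma}

\begin{proof}
Let $\beta$ and $O_\pm$ be as in Lemma~\ref{short}. Below, $E_\pm$ denotes the
part of the branch over $U$. The first two steps do not move $g_\lambda$ when
$g_\lambda \in K$.

\textbf{Step 1.} We arrange that $g_\lambda$ is a rotation near each nonempty
branch. Suppose that $E_+ \neq \emptyset$. View $\{P \neq \infty\}$ inside the
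model of $O_+$. The scalings of this model map $E_+$ into itself, and
$g_\lambda$ fixes $E_+$ pointwise, because $\Phibar$ is injective on it. So
Lemma~\ref{scaling} gives a smooth family of $\Phi$-diffeomorphisms
$e_{\lambda,s}$, for $0 \le s \le 1$, that fix $E_+$ pointwise and join
$g_\lambda$ to a rotation. By compactness of the parameters, they are all
defined on one neighbourhood of $E_+$, with values in $\{P \neq \infty\}$.

Differentiate local lifts of $e_{\lambda,s}$ with respect to $s$, and patch the
results with an invariant partition of unity. This gives invariant vector
fields near $E_+$, tangent to the fibers of $\Phi_Y$, whose flow induces the
isotopy on the quotient. Multiply them by an invariant cutoff function that
equals $1$ near $E_+$ and vanishes near $E_-$. The fibers of $\Phi_Y$ are
compact, so the resulting flow exists for all $s$. Composing $g_\lambda$ with
it gives a homotopy in $\cG$ that agrees with $e_{\lambda,s}$ near $E_+$. Treat
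$E_-$ in the same way.

\textbf{Step 2.} In the coordinates $(\Phibar,P)$, write
$g_\lambda(p,w) = (p,\phi_{\lambda,p}(w))$. Then $\phi_{\lambda,p}(w)$ is
smooth in all its variables. Away from the branches this follows from
Lemma~\ref{short}(1), and near them it follows from Step~1. For
$0 \le \tau \le 1$, consider
$$ (p,w) \mapsto \big(p,\ \phi_{\lambda,\,\beta+\tau(p-\beta)}(w)\big). $$
The moment image of a nonempty branch is star-shaped about $\beta$. So near
that branch these maps are all equal to the same rotation. Hence they form a
smooth family in $\cG$. We may therefore assume that
$\phi_{\lambda,p} = \phi_\lambda$ does not depend on $p$.

\textbf{Step 3.} Mark $0 \in \CP^1$ if $E_+ \neq \emptyset$, and mark $\infty$
if $E_- \neq \emptyset$. The $\phi_\lambda$ belong to the group $\mathcal D$ of
orientation preserving diffeomorphisms of $\CP^1$ that, near each marked
point, are a rotation about that point. Every smooth family in $\mathcal D$
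that is locally uniformly of this form gives a smooth family in $\cG$.

The inclusion $K \subset \mathcal D$ is a weak homotopy equivalence, by Smale's
theorem \cite{Sm}. With no marked points, this is the equivalence
$SO(3) \simeq \operatorname{Diff}^+(S^2)$. With one marked point, we compose
with a rotation and use the contractibility of the group of compactly supported
diffeomorphisms of the plane. With two, we also use that the space of oriented
embeddings of a disc in the plane retracts onto the rotations. So we can deform
$\phi_\lambda$ into $K$, relative to a neighbourhood of $A$. By the usual
approximation, the deformation can be taken to be smooth.
\end{proof}

\begin{Proposition} \label{compress}
Let $g_\lambda$ be a smooth family in $\cG$ that, for $\lambda$ near $A$, is a
smooth family in $\cH$. Then it is smoothly homotopic in $\cG$ to a smooth
family in $\cH$, by a homotopy that is stationary for $\lambda$ near $A$.
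\end{Proposition}

\begin{proof}
Choose a cutoff function $\chi$ that equals $1$ near $A$ and is supported where
the family lies in $\cH$. Conjugate $g_\lambda$ by $\delta_\tau$, letting $\tau$
decrease from $1$ to $1-\chi(\lambda)$. By Lemma~\ref{scaling}, the resulting
family lies in $K$ near $A$. Then apply Lemma~\ref{to K}. Altogether we obtain a
homotopy $g_{\lambda,s}$ from $g_\lambda$ to a family in $K$. For $\lambda$ in
some neighbourhood $W$ of $A$, the whole homotopy is a smooth family in $\cH$.
Choose a cutoff function $\chi'$ that is supported in $W$ and equals $1$ near
$A$. Then $g_{\lambda,(1-\chi'(\lambda))s}$ is the required homotopy.
\end{proof}

\section{Crossing the short faces}
\label{sec:extend}

We now pass from this local statement to a global one.

\begin{Proposition} \label{extend}
Two compact complexity one spaces whose tall parts are isomorphic are
themselves isomorphic.
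\end{Proposition}

Let $M$ and $M'$ be the two spaces, and let
$\gbar \colon M^\circ/T \to M'^\circ/T$ be induced by an isomorphism. The
spaces have the same $\Delta^\circ$, the same $\Delta$, and the same $\rho$.

\begin{Lemma} \label{same model}
Let $\alpha$ be short. There are a short model $Y$, a convex open neighbourhood
$U$ of $\alpha$, and isomorphisms $M|_U \cong Y|_U \cong M'|_U$ under which
$\gbar$ preserves each branch.
\end{Lemma}

\begin{proof}
Let $Y$ and $Y'$ be the two models. They have the same moment image. The map
$\gbar$ permutes the components of the skeleta over $U$. So, after possibly
changing the sign of $\xi'$, it takes $E_\pm$ to $E'_\pm$. It preserves
isotropy representations, so $\Psi_+ - \Psi'_+$ is integral affine, by
Lemma~\ref{short}(2). Also $\Psi_+ + \Psi_- = \Psi'_+ + \Psi'_-$. Therefore, for
a suitable choice of $r'$, the two polyhedra are equal. This identifies $Y$
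with $Y'$ and $E_\pm$ with $E'_\pm$.
\end{proof}

Let $U \subset \ft^*$ be open. A \textbf{path over $U$} is a smooth family
$\gamma(t)$, $t \in \R$, of $\Phi$-diffeomorphisms
$(M^\circ|_U)/T \to (M'^\circ|_U)/T$ with two properties. First,
$\gamma(t) = \gbar$ for $t \le 0$. Second, for some $R$, the map $\gamma(t)$ is
independent of $t \geq R$ and extends to a $\Phi$-diffeomorphism
$(M|_U)/T \to (M'|_U)/T$. In a \textbf{family of paths} we require a common $R$,
and we require both the paths and the extensions to be smooth in the parameter.

The parameters of a family can be allowed to depend on the moment map. That is,
if $\gamma_s$ is a family of paths and $s \colon U \to [0,1]$ is smooth, then
$q \mapsto \gamma_{s(\Phibar(q))}(t)(q)$ is again a path. To see this, make the
same substitution in the local lifts and in their inverses.

Call a compact set $Q \subset \ft^*$ \textbf{good} if the following holds for
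every cube $\Lambda$ and every compact $A \subset \Lambda$. Every family of paths
over a neighbourhood of $Q$, defined for $\lambda$ near $A$, extends to a family
defined near $\Lambda$. Here we allow both neighbourhoods to shrink, and we allow
$A$ to be empty.

\begin{Lemma} \label{points}
Every point $\alpha \in \ft^*$ is good.
\end{Lemma}

\begin{proof}
Let $\gamma_\lambda$ be given near $A$. Choose a cutoff function $\chi$ that
equals $1$ near $A$ and is supported where $\gamma_\lambda$ is defined. Choose a
smooth nondecreasing function $\kappa$ with $\kappa(t) = t$ for $t \le R$ that is
constant for $t \geq R+1$. Then
$$ \gamma'_\lambda(t) = \gamma_\lambda\big(\chi(\lambda)\kappa(t)\big), $$
extended by $\gbar$, is defined for all $\lambda$, and it equals
$\gamma_\lambda(t)$ near $A$.

If $\alpha$ is not short, then over a small neighbourhood of $\alpha$ this is
already a family of paths. If $\alpha$ is short, use Lemma~\ref{same model}. The
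maps $\gamma'_\lambda(R+1)$ are isotopic to $\gbar$, so they lie in $\cG$. Near
$A$ they form a smooth family in $\cH$. Continue $\gamma'_\lambda$ by the homotopy
of Proposition~\ref{compress}, reparametrized so as to be constant near its ends.
This does not change the paths near $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extend}]
Fix linear coordinates on $\ft^*$. We show that every box, that is, every
product of compact intervals and points, is good. We use induction on the
dimension of the box, starting from Lemma~\ref{points}.

After permuting coordinates, write the box as $Q \times [a,b]$, where each
$Q \times \{c\}$ is good. Let a family be given near $A$. It extends to
$\Lambda$ over a neighbourhood of each $Q \times \{c\}$. By compactness, there
are $a = a_0 < \dots < a_m = b$ and extensions $\gamma^i$ over neighbourhoods of
$Q \times [a_{i-1},a_i]$.

For $0<i<m$, use the goodness of $Q \times \{a_i\}$ for the cube
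$\Lambda \times [0,1]$ and the subset
$(A \times [0,1]) \cup (\Lambda \times \{0,1\})$. Over a neighbourhood of
$Q \times \{a_i\}$, we get a family $\gamma_{\lambda,s}$ that equals $\gamma^i$
for $s$ near $0$, equals $\gamma^{i+1}$ for $s$ near $1$, and equals the given
family for $\lambda$ near $A$. Substitute for $s$ a smooth function of the last
coordinate that rises from $0$ to $1$ in a small interval about $a_i$. This
joins $\gamma^i$ to $\gamma^{i+1}$ without changing them near $A$. Hence
$Q \times [a,b]$ is good.

Now take a box that contains $\Delta$, and take $A$ to be empty. We obtain a
path over a neighbourhood of $\Delta$. Its endpoint is a $\Phi$-diffeomorphism
$M/T \to M'/T$, and Theorem~\ref{lift} completes the proof.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Clearly (1) implies (2), and Proposition~\ref{necessity} says that (2) implies
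(3). Assume (3), so that the painting of $M$ is equivalent to a locally constant
painting $f$ of its skeleton. Proposition~\ref{kahler} gives a K\"ahler space
$M'$ with the same \DH function as $M$ whose painting is equivalent to $f$. By
Theorem~\ref{KT}(2), the tall parts of $M$ and $M'$ are isomorphic. By
Proposition~\ref{extend}, so are $M$ and $M'$. Pulling back the complex structure
of $M'$ gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twin}]
By Theorem~\ref{criterion}, the skeleton of a K\"ahler space has a locally
constant painting. So $\Phibar$ is injective on each of its components.
Conversely, suppose that this holds for $M$. Send the finitely many components of
$S$ to distinct points of $\Sigma$. This is a locally constant painting, and
Proposition~\ref{kahler} gives the required K\"ahler space.

For uniqueness, note that any locally constant painting can be perturbed, through
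paintings, so that different components have different values. The space of
ordered configurations of distinct points in $\Sigma$ is connected. So all
locally constant paintings of $S$ in surfaces of a given genus are equivalent.
Hence any two K\"ahler spaces as in the statement have equivalent paintings, by
Theorem~\ref{criterion}. They are isomorphic by Theorem~\ref{KT}(2) and
Proposition~\ref{extend}.
\end{proof}

\end{document}
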